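\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\acd}{\operatorname{acd}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title[Average degree and the second Fitting subgroup]{The average character degree and the second Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\acd(G)$ be the average degree of the irreducible characters of a finite group $G$. The affine groups $\AGL_1(q)$ show that $|G:F(G)|$ cannot be bounded in terms of $\acd(G)$. We prove that they are the only obstruction: up to indices that are polynomial in $\acd(G)$, the group $G/\Phi(G)$ is a direct product of an abelian group and groups $\AGL_1(q)$. As a consequence, the index of the second Fitting subgroup is at most a fixed power of $\acd(G)$. We also obtain a version for characters of $p'$-degree.
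\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group. We write $T(G)$ for the sum of the degrees of the characters in $\Irr(G)$, $k(G)$ for their number, and $\acd(G)=T(G)/k(G)$. The subgroups $F(G)$, $\Phi(G)$ and $\Sol(G)$ are the Fitting subgroup, the Frattini subgroup and the solvable radical, and $F_2(G)/F(G)=F(G/F(G))$.

Gluck \cite{glu} proved that $|G:F(G)|$ is at most a fixed power of the largest character degree $b(G)$. A proof of his conjectured bound $b(G)^2$ for solvable groups has recently been given by Zhang \cite{zha}. Guralnick and Robinson \cite{gr} obtained a polynomial bound in terms of $|G|/k(G)$. Since
$$\acd(G)^2\leq |G|/k(G)\leq b(G)^2,$$
a bound on $\acd(G)$ is the weakest of these three hypotheses. Very small values are well understood: $G$ is nilpotent if $\acd(G)<4/3$ \cite{ilm} and solvable if $\acd(G)<16/5$ \cite{mn}. For arbitrary values, Moret\'o \cite{mor} proved that $|G|$ is bounded in terms of $\acd(G)$ when $\Sol(G)=1$, and pointed out that $|G:F(G)|$ is not bounded in general. Indeed, $\AGL_1(q)=\FF_q\rtimes\FF_q^\times$ has average character degree $2(q-1)/q<2$.

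This leaves the problem of deciding whether some later term of the Fitting series has bounded index and, more generally, of describing $G/F(G)$ when $\acd(G)$ is bounded. Our main result solves this problem, with polynomial bounds.

\begin{thmA}
There is an absolute constant $c$ with the following property. Let $G$ be a finite group and put $m=\acd(G)^c$. Then there is a subgroup $L$ with $F(G)\leq L\leq G$ such that
\begin{enumerate}[\upshape (i)]
\item $|G:L|\leq m$ and $L/F(G)$ is abelian;
\item $L/\Phi(G)$ is isomorphic to a subgroup of index at most $m$ in
$$B\times\AGL_1(q_1)\times\cdots\times\AGL_1(q_n),$$
where $B$ is abelian, the $q_j$ are prime powers and $2^n\leq m$.
\end{enumerate}
\end{thmA}

Conversely, if (i) and (ii) hold for some number $m$, then $\acd(G/\Phi(G))\leq m^4$ by Lemma \ref{sub} below. So Theorem A determines the average character degree of a group with trivial Frattini subgroup, up to a fixed power. It does not describe $\Phi(G)$, and we have made no attempt to optimize $c$.

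\begin{corB}
Let $G$ be a finite group. Then $G$ has a characteristic subgroup of index at most $\acd(G)^{2c}$ whose derived subgroup is nilpotent. In particular,
$$|G:F_2(G)|\leq\acd(G)^{2c}.$$
Moreover, $\chi(1)\leq\acd(G)^c$ for every $\chi\in\Irr(G)$ with $F(G)\leq\Ker\chi$.
\end{corB}

A polynomial bound is the best one can expect: if $G$ is a direct product of $n$ copies of $S_4$, then $|G:F_2(G)|=2^n=\acd(G)$.

Our starting point is the argument behind the Broline--Garrison theorem (Theorem 12.19 of \cite{isa}) and its $p'$-version by Moret\'o and Rizo \cite{mr}, whose $p$-solvable case is due to Navarro. There, a character with a large kernel is restricted to a supplement of the kernel and induced back, or else it is multiplied by an extension of a character of a minimal normal subgroup. The prime $p$ is controlled because a character of $p'$-degree has an irreducible constituent of $p'$-degree. In \cite{mr} this produces one new character from a given one. We apply it to all characters at once and add up the degrees obtained (Lemmas \ref{bg} and \ref{rad}).

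The same method works for $\acd_{p'}(G)$, the average degree of the characters in the set $\Irr_{p'}(G)$ of irreducible characters of degree prime to $p$. As in \cite{mr}, the role of $F(G)$ is played by $O_{p',p}(\Sol(G))$, the largest normal subgroup that is both solvable and $p$-nilpotent.

\begin{thmC}
There is a function $f$ such that, for every finite group $G$ and every prime $p$, the group $G/O_{p',p}(\Sol(G))$ has an abelian normal subgroup of index at most $f(\acd_{p'}(G))$. In particular,
$$|G:O_{p',p}(\Sol(G))|_p\leq f(\acd_{p'}(G)).$$
\end{thmC}

The classification of finite simple groups is used to pass from solvable groups to arbitrary groups, through Lemmas \ref{semi} and \ref{nt}.

\section{Proof of Theorem A}

We deal first with solvable groups and then with the general case. The first three lemmas will be needed again in Section 3, so we state them for characters of $p'$-degree. We write $T_{p'}(G)$ for the sum of the degrees of the members of $\Irr_{p'}(G)$ and $k_{p'}(G)$ for their number. Taking a prime $p$ that does not divide $|G|$ gives the statements for $T$, $k$ and $\acd$.

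\begin{lem}\label{sub}
Let $H\leq G$ have index $n$ prime to $p$. Then
$$T_{p'}(H)\leq T_{p'}(G)\leq nT_{p'}(H)\quad\text{and}\quad k_{p'}(H)/n\leq k_{p'}(G)\leq nk_{p'}(H).$$
Hence $\acd_{p'}(H)\leq n\acd_{p'}(G)$ and $\acd_{p'}(G)\leq n^2\acd_{p'}(H)$.
\end{lem}

\begin{proof}
If $\chi\in\Irr_{p'}(G)$ and $\theta\in\Irr_{p'}(H)$, then $\chi_H$ and $\theta^G$ have $p'$-degree. So every such $\chi$ lies over some such $\theta$, and every such $\theta$ lies under some such $\chi$. Now compare degrees, and use that each of $\chi_H$ and $\theta^G$ has at most $n$ irreducible constituents.
\end{proof}

Let $\len(\Theta)$ be the number of irreducible constituents of a character $\Theta$, counted with multiplicity. For $\chi,\psi\in\Irr(G)$ we have
\begin{equation}\label{len}
\len(\chi\psi)\leq[\chi\psi,\chi\psi]\leq\chi(1)^2.
\end{equation}

\begin{lem}\label{quo}
If $N\trianglelefteq G$, then $\acd_{p'}(G/N)\leq\acd_{p'}(G)^4$.
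\end{lem}

\begin{proof}
Partition $\Irr_{p'}(G)$ according to the irreducible constituents of the restrictions to $N$. Let $\mathcal S$ be one of the parts and let $\chi\in\mathcal S$ have minimal degree $d$.

If $\psi\in\Irr_{p'}(G/N)$, then $\chi\psi$ has an irreducible constituent $\varphi$ of $p'$-degree. Then $\varphi\in\mathcal S$ and $\psi$ is a constituent of $\varphi\overline\chi$. Therefore
$$T_{p'}(G/N)\leq d\sum_{\varphi\in\mathcal S}\varphi(1).$$

Conversely, let $\varphi\in\mathcal S$. By Clifford's theorem, $\chi_N=e(\theta_1+\dots+\theta_t)$ and $\varphi_N=e'(\theta_1+\dots+\theta_t)$, where $ee't$ is prime to $p$. The constituents of $\varphi\overline\chi$ with $N$ in their kernel have total degree $[\varphi_N,\chi_N]=ee't$. So one of them, say $\psi$, has $p'$-degree, and $\varphi$ is a constituent of $\chi\psi$. By \eqref{len}, $|\mathcal S|\leq d^2k_{p'}(G/N)$.

Thus the average degree on $\mathcal S$ is at least $\acd_{p'}(G/N)/d^3$. It is also at least $d$, so it is at least $\acd_{p'}(G/N)^{1/4}$. This holds for every part, and the lemma follows.
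\end{proof}

The next lemma is the averaged form of the Broline--Garrison argument. A character of $G/F$, restricted to the complement $H$ and induced back to $G$, has constituents over every $H$-orbit in $\Irr(F)$. We keep track of all these orbits.

\begin{lem}\label{bg}
Let $G=F\rtimes H$ with $F$ abelian, and put $d=2\acd_{p'}(G)$. Let $r$ be the number of $H$-orbits of $p'$-size on $\Irr(F)$, and let $r_0$ be the number of those that have size at most $d$. Then
\begin{enumerate}[\upshape (a)]
\item $r\leq dr_0$;
\item $|H:H_\lambda|\,T_{p'}(H_\lambda)\leq T_{p'}(G)\leq d^2r\,k_{p'}(H)$ for every $\lambda\in\Irr(F)$ whose stabilizer $H_\lambda$ has $p'$-index in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\lambda\in\Irr(F)$ has an extension $\hat\lambda$ to $FH_\lambda$. By the theorems of Clifford and Gallagher, $\theta\mapsto(\hat\lambda\theta)^G$ is a bijection from $\Irr(H_\lambda)$ to $\Irr(G|\lambda)$. Letting $\lambda$ run over representatives of the orbits of $p'$-size, we get from Lemma \ref{sub} that
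$$T_{p'}(G)=\sum_\lambda|H:H_\lambda|\,T_{p'}(H_\lambda)\geq rT_{p'}(H).$$
At least half of the members of $\Irr_{p'}(G)$ have degree at most $d$, and they lie over orbits of size at most $d$. Hence
$$T_{p'}(G)=\frac d2\,k_{p'}(G)\leq d\sum_{|H:H_\lambda|\leq d}k_{p'}(H_\lambda).$$
By Lemma \ref{sub}, each of the $r_0$ terms of this sum is at most $T_{p'}(H)$ and at most $dk_{p'}(H)$. The first estimate gives (a) and the second gives (b).
\end{proof}

From now on modules are finite and written additively, and a completely reducible module may have mixed characteristic. Logarithms are to base $2$.

Lemma \ref{bg}(a) will give us a subgroup of $\Irr(F)$ that is almost invariant, and we need to replace it by an invariant one at polynomial cost. Without control of the cost, this is a theorem of Schlichting \cite{sch} and Bergman and Lenstra \cite{bl}. Quantitative versions for subspaces and modular lattices are studied by Kazhdan and Polishchuk \cite{kp} and by Polishchuk and Ryan \cite{pr}. We include a proof of the form that we use. The strategy of decreasing the distance between two independent copies of a random object is borrowed from \cite{ggmt}.

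\begin{lem}\label{inv}
Let $H$ be a finite group, let $V$ be an $H$-module and let $U$ be a subgroup of $V$ with $|U+U^x:U|\leq m$ for all $x\in H$. Then there is a submodule $W$ with $|U+W:U\cap W|\leq m^{888}$.
\end{lem}

\begin{proof}
For subgroups $A,B$ of $V$ put
$$\rho(A,B)=\log|A+B:B|=\log|A:A\cap B|$$
and $\dist(A,B)=\rho(A,B)+\rho(B,A)=\log|A+B:A\cap B|$. Then $\dist$ is a metric, and both $\dist(A+B,C)$ and $\dist(A\cap B,C)$ are at most $\dist(A,C)+\dist(B,C)$.

We consider random subgroups $X$ of $V$ whose distribution is $H$-invariant. Put $\Delta(X)=\EE\,\rho(X,X')$, where $X'$ is an independent copy of $X$. We claim that for every such $X$ there is another one, $Y$, independent of $X$, with
\begin{equation}\label{dec}
\Delta(Y)\leq\tfrac{36}{37}\Delta(X)\quad\text{and}\quad\EE\dist(X,Y)\leq12\Delta(X).
\end{equation}

Let $X_1,X_2,\dots$ be further independent copies of $X$. Put $Y_j=X_1+\dots+X_j$ and $\delta_j=\EE\,\rho(X_{j+1},Y_j)$. Then $\Delta(X)=\delta_1\geq\delta_2\geq\cdots$ and $\Delta(Y_j)=\delta_j+\dots+\delta_{2j-1}$. Let $Z_j$ be the intersection of two independent copies of $Y_j$. For any subgroups $A,B,C,D$ we have
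$$\rho(A\cap B,C\cap D)\leq\rho(A\cap B,C)+\rho(A\cap B,D).$$
Also $\rho(A\cap B,C)\leq\rho(A,C)-\rho(A,B+C)$, because $(A\cap B)+(A\cap C)\leq A\cap(B+C)$. Taking $A,B,C,D$ to be independent copies of $Y_j$, we obtain
$$\tfrac12\Delta(Z_j)\leq(\delta_j+\dots+\delta_{2j-1})-(\delta_{2j}+\dots+\delta_{3j-1}).$$
Choose $Y$ among $Z_1,Z_2,Z_3,Y_4,Y_5$ so that $\mu=\Delta(Y)$ is minimal. The cases $j=1,2,3$ give successively
$$\delta_3\leq\delta_2\leq\delta_1-\tfrac12\mu,\qquad\delta_4+\delta_5\leq2\delta_1-\tfrac32\mu,\qquad\delta_6+\delta_7+\delta_8\leq3\delta_1-\tfrac52\mu.$$
Therefore
$$2\mu\leq\Delta(Y_4)+\Delta(Y_5)\leq\tfrac32(\delta_4+\delta_5)+2(\delta_6+\delta_7+\delta_8)\leq9\delta_1-\tfrac{29}4\mu,$$
which is the first part of \eqref{dec}. The second part holds because $Y$ is built by sums and intersections from at most six copies of $X$, each at expected distance $2\Delta(X)$ from $X$.

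Now start with $X^{(0)}=U^x$, where $x\in H$ is uniformly distributed, and apply the claim repeatedly. Since $\Delta(X^{(0)})\leq\log m$, we obtain independent random subgroups $X^{(i)}$ with $\Delta(X^{(i)})\to0$ and
$$\EE\dist(X^{(0)},X^{(i)})\leq12\cdot37\log m=444\log m.$$
Distinct subgroups are at distance at least $1$. So for large $i$ there is a subgroup $W$ such that $X^{(i)}=W$ with probability greater than $1/2$. As the distribution is $H$-invariant, so is $W$. Hence $\dist(U^x,W)=\dist(U,W)$ for all $x$, and $\frac12\dist(U,W)\leq444\log m$.
\end{proof}

In the rest of this section, $r(V)$ is the number of orbits of $H$ on an $H$-module $V$. Notice that $r(V_1\oplus V_2)\geq r(V_1)r(V_2)$. Let $\Gamma(q)$ be the group of maps $x\mapsto ax^\sigma$ of $\FF_q$, where $a\neq0$ and $\sigma$ is a field automorphism. We need three known results.

\begin{thm}\label{known}
Let $H$ be a finite solvable group.
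\begin{enumerate}[\upshape (a)]
\item If $V$ is a faithful completely reducible $H$-module, then $|H|\leq|V|^{9/4}$.
\item If $V$ is a faithful irreducible $H$-module, then either $|V|\leq r(V)^{37}$, or $V=\FF_q^k$ for some $q$ and $k$ and $H\leq\Gamma(q)\wr S_k$ in its natural action.
\item If $H$ is a permutation group on a finite set and has $s$ orbits on the power set, then $|H|\leq s^\beta$, where $\beta$ is an absolute constant.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is the P\'alfy--Wolf theorem (Theorem 3.5 of \cite{mw}), part (b) is due to Seager \cite{sea}, and part (c) to Babai and Pyber \cite{bp}. For these formulations see Section 2 of \cite{kel}.
\end{proof}

In the next two proofs we choose a random solution of a system of fixed point equations and condition on some of the variables. A similar device is used for trilinear forms by Lampert \cite{lam}.

\begin{lem}\label{many}
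Let $W$ be a faithful completely reducible module for a finite solvable group $H$. If $|W|\leq m\,r(W)$, then $|H|\leq m^{30}$.
\end{lem}

\begin{proof}
Let $N=F(H)$, and let $s\geq r(W)$ be the number of $N$-orbits on $W$. Choose uniformly at random one of the $|N|s$ pairs $(w,g)\in W\times N$ with $w^g=w$. Both $|N:N_w|$ and $|W:C_W(g)|$ have expected value $|W|/s\leq m$. Given $w$, the element $g$ is uniformly distributed in $N_w$. By concavity of the logarithm, there is $w$ such that $K=N_w$ satisfies
\begin{equation}\label{avg}
\log|N:K|+\frac1{|K|}\sum_{g\in K}\log|W:C_W(g)|\leq2\log m.
\end{equation}

By Clifford's theorem $W$ is a direct sum of irreducible $N$-modules. As $N$ is nilpotent, it induces on each of them a group of order prime to the characteristic. So $W=C_W(K)\oplus W_1$, where $W_1$ is a direct sum of nontrivial irreducible $K$-modules $J$. For each $J$, take $z\in K$ whose image in $K/C_K(J)$ is central and nontrivial. Then $C_J(z)=0$, so $|C_J(g)||C_J(gz)|\leq|J|$ for all $g\in K$. Thus the average in \eqref{avg} is at least $\frac12\log|W_1|$, and $|N:K||W_1|^{1/2}\leq m^2$.

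By Theorem \ref{known}(a), $|K|\leq|W_1|^{9/4}$, whence $|N|\leq m^9$. By Gasch\"utz's theorem, $N/\Phi(H)$ is a faithful completely reducible $H/N$-module. Hence $|H|\leq|N|^{13/4}\leq m^{30}$.
\end{proof}

Now we can settle the solvable case. The use of parts (b) and (c) of Theorem \ref{known} in Step 3 follows Keller \cite{kel}.

\begin{thm}\label{solv}
Let $G$ be solvable with $\Phi(G)=1$, and put $d=2\acd(G)$. Then the conclusion of Theorem A holds with $m=d^{\,c_0}$, for an absolute constant $c_0$.
\end{thm}

\begin{proof}
Say that a quantity is \emph{small} if it is at most $d^C$ for an absolute constant $C$. Since $d\geq2$, absolute constants are small. By Gasch\"utz's theorem, $F=F(G)$ is abelian, $G=F\rtimes H$ for some $H$, and $V=\Irr(F)$ is a faithful completely reducible $H$-module. Put $r=r(V)$.

\smallskip
\emph{Step 1. There is a subgroup $U$ of $V$ such that $r\leq2d^2|U|$ and $|u^H|\leq4d^4$ for all $u\in U$.}

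Let $z=\sum_{v\in V}|v^H|^{-2}$. This is the sum of the reciprocals of the sizes of the orbits, so $z\geq r/d^2$ by Lemma \ref{bg}(a). Choose uniformly at random one of the $|H|^2z$ triples $(v,g,h)$ with $v\in V$ and $g,h\in H_v$. Put $U=C_V(g)\cap C_V(h)$. Then
$$\EE\,|v^H|=r/z\leq d^2\quad\text{and}\quad\EE\,(z/|U|)=1.$$
Given $(g,h)$, the element $v$ is uniformly distributed in $U$. So we can fix $g$ and $h$ such that
$$\frac1{d^2|U|}\sum_{v\in U}|v^H|+\frac z{|U|}\leq2.$$
In particular $r\leq d^2z\leq2d^2|U|$. For $u,v\in U$ we have $|u^H|\leq|v^H||(u-v)^H|$, and hence $|u^H|^{1/2}\leq\frac12(|v^H|+|(u-v)^H|)$. Averaging over $v$ gives $|u^H|^{1/2}\leq2d^2$.

\smallskip
\emph{Step 2. There is a decomposition $V=W\oplus W'$ into submodules such that $|H:C_H(W)|$, $r(W')$ and $r/|W|$ are small.}

Let $x\in H$. Every element of $U+U^x$ lies in an orbit of size at most $16d^8$. Thus $|U+U^x|\leq16d^8r\leq32d^{10}|U|$. By Lemma \ref{inv} there is a submodule $W$ such that $|U+W:U\cap W|$ is small. By Step 1, $r(W)\geq|U\cap W|/(4d^4)$. It follows that $|W|/r(W)$ and $r/r(W)$ are small, and then so is $r/|W|$. By Lemma \ref{many}, $|H:C_H(W)|$ is small. Finally, a complementary submodule $W'$ satisfies $r(W')\leq r/r(W)$.

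\smallskip
\emph{Step 3. Reduction to semilinear groups.}

Write $W'$ as a direct sum of irreducible modules. Let $W_1$ be the sum of the summands $J$ with $|J|\leq r(J)^{37}$ and let $W_2$ be the sum of the others. Then $|W_1|\leq r(W')^{37}$, so $|H:C_H(W_1)|$ is small by Theorem \ref{known}(a).

By Theorem \ref{known}(b), $W_2=\FF_{q_1}\oplus\dots\oplus\FF_{q_n}$, where $H$ permutes the summands and the stabilizer of the $j$th summand acts on it as a subgroup of $\Gamma(q_j)$. Let $S$ be the permutation group induced by $H$ on the summands, and let $s$ be the number of its orbits on sets of summands. Considering supports of vectors, we see that $s\leq r(W_2)\leq r(W')$. By Theorem \ref{known}(c), $|S|$ is small. Hence so is $2^n\leq s|S|$.

Let $H_0$ consist of the elements of $C_H(W\oplus W_1)$ that stabilize each of the $n$ summands. Then $|H:H_0|$ is small and $H_0\leq\Gamma(q_1)\times\dots\times\Gamma(q_n)$. Put
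$$D=\FF_{q_1}^\times\times\dots\times\FF_{q_n}^\times,\qquad A=H_0\cap D,\qquad E=H_0/A.$$

\emph{Step 4. The order of $E$ is small.}

At most $|E_\nu|$ irreducible characters of $H_0$ lie over a given $\nu\in\Irr(A)$. Also, $e\in E$ fixes exactly $|C_A(e)|$ members of $\Irr(A)$. So two elements $e,e'\in E$ have at most $|C_A(e)|^{1/2}|C_A(e')|^{1/2}$ common fixed points there, and
$$k(H_0)\leq\frac1{|E|}\sum_{\nu\in\Irr(A)}|E_\nu|^2\leq\frac1{|E|}\Big(\sum_{e\in E}|C_A(e)|^{1/2}\Big)^2.$$
The elements of $E$ are $n$-tuples of field automorphisms, acting on $A$ coordinatewise. The field $\FF_q$ has at most $\log q\leq3q^{1/4}$ automorphisms, and a nontrivial one fixes at most $q^{1/2}$ elements. Hence
$$\sum_{e\in E}|C_A(e)|^{1/2}\leq\prod_{j=1}^n\big(q_j^{1/2}+q_j^{1/4}\log q_j\big)\leq4^n|W_2|^{1/2}.$$
Using Lemmas \ref{sub} and \ref{bg}(b), we deduce that
$$|W||W_2|\leq T(F)\leq T(G)\leq d^2r\,k(H)\leq d^2r\,|H:H_0|\,\frac{16^n|W_2|}{|E|}.$$
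Since $r/|W|$, $|H:H_0|$ and $16^n$ are small, so is $|E|$.

\smallskip
\emph{Step 5. Conclusion.}

Put $L=FA$. Then $L/F$ is abelian and $|G:L|=|H:A|$ is small. The index $|D:A|$ is the number of $A$-orbits on the vectors of $W_2$ with no zero coordinate. It is therefore at most $|H:A|\,r(W_2)$, which is small. By duality, $F\cong B\times\Irr(W_2)$ as an $A$-module, where $A$ centralizes $B=\Irr(W\oplus W_1)$. Since $\Irr(\FF_q)\rtimes\FF_q^\times\cong\AGL_1(q)$, the group $L$ embeds with index $|D:A|$ in $B\times\prod_j\AGL_1(q_j)$.
\end{proof}

For the general case we need a polynomial form of the theorem of \cite{mor} on groups with trivial solvable radical. A crude exponent is enough.

\begin{lem}\label{semi}
If $\Sol(G)=1$, then $|G|\leq\acd(G)^{334}$.
\end{lem}

\begin{proof}
We use three facts: $k(X)\leq k(N)k(X/N)$ for $N\trianglelefteq X$ \cite{gal}; $k(X)\leq|X|^{0.41}$ for $X$ almost simple \cite{fg}; and $k(X)\leq2^n$ for a permutation group $X$ of degree $n$ \cite{lp}.

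Let $S_1,\dots,S_n$ be the simple factors of the socle of $G$, and let $K$ be the intersection of their normalizers. The subgroups $C_K(S_1\cdots S_i)$, for $0\leq i\leq n$, form a normal series of $K$ with almost simple factors. So $k(K)\leq|K|^{0.41}$. Since $|K|\geq60^n$, we have $k(G/K)\leq2^n\leq|K|^{0.17}$. Also $k(G/K)\leq|G:K|$. Therefore
$$k(G)\leq|K|^{0.41}\big(|K|^{0.17}\big)^{0.51}|G:K|^{0.49}\leq|G|^{0.497}.$$
As $T(G)\geq|G|^{1/2}$, it follows that $\acd(G)\geq|G|^{0.003}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $a=\acd(G)$. If $a<4/3$, then $G$ is nilpotent by \cite{ilm}, and we take $L=G$ and $n=0$. So assume that $a\geq4/3$, and hence that $2\leq a^3$.

Let $R=\Sol(G)/\Phi(G)$. By Lemmas \ref{quo} and \ref{semi}, $|G:\Sol(G)|\leq a^{1336}$. By Lemmas \ref{quo} and \ref{sub}, $\acd(R)\leq a^{1340}$. Since $R$ is normal in $G/\Phi(G)$, we have $\Phi(R)=1$. Moreover $F(R)=F(G)/\Phi(G)$. Now apply Theorem \ref{solv} to $R$, and let $L$ be the preimage in $G$ of the subgroup that it provides. The result follows with $c=1336+1343c_0$.
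\end{proof}

\begin{proof}[Proof of Corollary B]
By Theorem A, $G/F(G)$ has an abelian subgroup of index at most $\acd(G)^c$. This bounds the degrees of its irreducible characters. By the Chermak--Delgado theorem (Theorem 1.41 of \cite{fgt}), $G/F(G)$ has a characteristic abelian subgroup $N/F(G)$ of index at most $\acd(G)^{2c}$. Then $N'\leq F(G)$ and $N\leq F_2(G)$.
\end{proof}

\section{Application to characters of $p'$-degree}

A theorem of Thompson (Corollary 12.2 of \cite{isa}) says that $G$ is $p$-nilpotent if $\acd_{p'}(G)=1$. Hung \cite{hun} showed that $\acd_{p'}(G)<4/3$ is enough, and found similar thresholds for solvability. Theorem C covers all values of $\acd_{p'}(G)$. The groups $\AGL_1(p^k)$ show that its abelian normal subgroup cannot be omitted.

The new difficulty is that Lemma \ref{bg} only sees the orbits of $p'$-size, so Theorem \ref{known}(b) is no longer available. All bounds in this section are independent of $p$. We begin with the result on simple groups that is used in \cite{mr}.

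\begin{lem}\label{nt}
Let $M$ be a nonabelian minimal normal subgroup of $G$. Then there is a faithful $\gamma\in\Irr_{p'}(M)$ that extends to its stabilizer $G_\gamma$, with $|G:G_\gamma|$ prime to $p$.
\end{lem}

\begin{proof}
This is Lemma 2.2 of \cite{mr}, which rests on \cite{hun} and \cite{nt}. The character given there is nontrivial on every simple factor of $M$, so it is faithful.
\end{proof}

\begin{lem}\label{rad}
The index $|G:\Sol(G)|$ is bounded in terms of $\acd_{p'}(G)$.
\end{lem}

\begin{proof}
By Lemma \ref{quo} we may assume that $\Sol(G)=1$. Let $M_1,\dots,M_s$ be the minimal normal subgroups of $G$. As $G$ acts faithfully on their product, it suffices to bound $s$ and each $|M_j|$. Let $\gamma_j\in\Irr(M_j)$ be given by Lemma \ref{nt}. Define the support of $\chi\in\Irr(G)$ to be $\{i: M_i\not\leq\Ker\chi\}$. Let $t(J)$ be the sum of the degrees of the members of $\Irr_{p'}(G)$ with support $J$. We claim that
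\begin{equation}\label{supp}
t(J\cup\{j\})\geq\gamma_j(1)\,t(J)\qquad\text{for }j\notin J.
\end{equation}

Let $\hat\gamma$ be an extension of $\gamma_j$ to $I=G_{\gamma_j}$. For $i\neq j$, the group $M_i$ is perfect and centralizes $M_j$, so $M_i\leq\Ker\hat\gamma$. Let $\Theta$ be the set of members of $\Irr_{p'}(I/M_j)$ that lie under some $\chi\in\Irr_{p'}(G)$ with support $J$. Every such $\chi$ lies over a member of $\Theta$, so $t(J)\leq|G:I|\sum_{\theta\in\Theta}\theta(1)$. By the theorems of Gallagher and Clifford, the characters $(\hat\gamma\theta)^G$ with $\theta\in\Theta$ are distinct members of $\Irr_{p'}(G)$. Their support is $J\cup\{j\}$, and \eqref{supp} follows.

Put $d=2\acd_{p'}(G)$, $\ell=\log d$ and $T=T_{p'}(G)$. At least $k_{p'}(G)/2=T/d$ members of $\Irr_{p'}(G)$ have degree at most $d$. Their supports have size at most $\ell$, because the $M_i$ are perfect and their product is direct. Suppose that $s>\ell$. Summing \eqref{supp} over all $J$ with $|J|\leq\ell$ and all $j\notin J$, we get $(\ell+1)T\geq(s-\ell)T/d$. So $s$ is bounded.

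Now fix $j$. If $j$ lies in the support of a character of degree at most $d$, then that character is faithful on $M_j$. Otherwise, summing \eqref{supp} over all $J$ not containing $j$ gives $T\geq\gamma_j(1)T/d$, that is, $\gamma_j(1)\leq d$. In both cases $M_j$ has a faithful character of degree at most $d$. Since it has no nontrivial abelian normal subgroup, Jordan's theorem (Theorem 14.12 of \cite{isa}) bounds $|M_j|$.
\end{proof}

We need two more known results.

\begin{thm}\label{comm}
For every $b$ there is $b'$ such that the following hold for all finite groups $X$.
\begin{enumerate}[\upshape (a)]
\item If $S\leq X$ and $|S:S\cap S^x|\leq b$ for all $x\in X$, then there is $K\trianglelefteq X$ with $|S:S\cap K|\leq b'$ and $|K:S\cap K|\leq b'$.
\item If $|X|\leq bk(X)$, then there is $E\trianglelefteq X$ with $|X:E|\leq b'$ and $|E'|\leq b'$.
\end{enumerate}
\end{thm}

\begin{proof}
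Part (a) is the theorem of Schlichting and Bergman--Lenstra \cite{sch,bl}. (It holds for arbitrary groups, with $K$ a finite extension of a finite intersection of conjugates of $S$; see Theorem 4.2.4 of \cite{wag}. The uniform bound then follows by compactness.) Part (b) is due to P.~M.~Neumann \cite{neu}.
\end{proof}

If $P\in\Syl_p(H)$, then the orbits of $p'$-size on an $H$-module $V$ are exactly those that meet $C_V(P)$. The following lemma replaces Steps 3 and 4 of Theorem \ref{solv}.

\begin{lem}\label{few}
Let $G=F\rtimes H$, where $F$ is a faithful irreducible $\FF_pH$-module. Suppose that $\acd_{p'}(G)\leq m$ and that $H$ has at most $m$ orbits of $p'$-size on $V=\Irr(F)$. Then $H$ has an abelian subgroup whose index is bounded in terms of $m$.
\end{lem}

\begin{proof}
In this proof, bounded means bounded in terms of $m$. Let $P\in\Syl_p(H)$ and $0\neq\lambda\in C_V(P)$. Put $S=H_\lambda$, $n=|H:S|$ and $\pi=(1_S)^H$.

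\smallskip
\emph{Step 1. We have $\len(\pi)\geq\varepsilon n$, where $\varepsilon>0$ depends only on $m$.}

By Lemma \ref{bg}(b), $nk_{p'}(S)\leq4m^3k_{p'}(H)$. By Lemma \ref{quo}, at least half of the members of $\Irr_{p'}(H)$ have degree at most $2m^4$. So at least $n/(8m^3)$ of these lie over one and the same $\theta\in\Irr_{p'}(S)$. If $\chi$ is one of them, then all of them are constituents of $(\chi_S)^H=\chi\pi$. By \eqref{len}, $\len(\chi\pi)\leq4m^8\len(\pi)$. We may take $\varepsilon=1/(32m^{11})$.

\smallskip
\emph{Step 2. There is a subgroup $H_1\geq S$ of bounded index in $H$ such that $|S:S\cap S^h|$ is bounded for all $h\in H_1$.}

Counting double cosets, we have
$$\frac1{|H|}\sum_{h\in H}\frac1{|S:S\cap S^h|}=\frac{[\pi,\pi]}n\geq\varepsilon.$$
Hence $D=\{h\in H:|S:S\cap S^h|\leq2/\varepsilon\}$ has at least $\varepsilon|H|/2$ elements. It contains $S$ and is closed under inversion. Let $H_1=\langle D\rangle$. If $h_i$ has word length $3i$ with respect to $D$, then the sets $h_iD$ are pairwise disjoint. So every element of $H_1$ has length at most $6/\varepsilon$. Since $h\mapsto|S:S\cap S^h|$ is submultiplicative, Step 2 follows.

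\smallskip
Let $H_0$ be the core of $H_1$ in $H$ and let $Y$ be the span of $\lambda^{H_1}$. We use bars for images in $\GL(Y)$. Only boundedly many $H_1$-orbits meet $C_Y(P)$. This has the following consequence.

\begin{itemize}
\item[$(*)$] If $Y=Y_1\oplus\dots\oplus Y_t$, where the $Y_i$ are nonzero and permuted by $H_1$, then $P$ has boundedly many orbits on $\{Y_1,\dots,Y_t\}$.
\end{itemize}
Indeed, the sum of the subspaces in each $P$-orbit contains a nonzero $P$-fixed vector. The partial sums of these vectors have different numbers of nonzero components, so they lie in different $H_1$-orbits.

\smallskip
\emph{Step 3. The order of $\overline S$ is bounded.}

Apply Theorem \ref{comm}(a) to $S\leq H_1$ and intersect the resulting subgroup with $H_0$. We obtain $K\trianglelefteq H_1$, subnormal in $H$, such that $|S:S\cap K|$ and $|K:S\cap K|$ are bounded. By Clifford's theorem, $Y$ is a completely reducible $K$-module. Its homogeneous components are stabilized by $P\cap K$, which has bounded index in $P$ because $P\leq S$. By $(*)$ there are boundedly many components.

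Now $Y$ is spanned by $K$-orbits of size $|K:S\cap K|$. So $K$ induces a group of bounded order on each irreducible summand of $Y$, and hence on each homogeneous component. Thus $|\overline K|$ is bounded, and so is $|\overline S|$.

\smallskip
\emph{Step 4. Conclusion.}

By Step 1, $\len((1_S)^{H_1})\geq\len(\pi)/|H:H_1|\geq\varepsilon|H_1:S|$. Since $C_{H_1}(Y)\leq S$, the character $(1_S)^{H_1}$ is contained in the regular character of $\overline{H_1}$. Therefore $T(\overline{H_1})\geq\varepsilon|\overline{H_1}|/|\overline S|$. As $T(X)^2\leq k(X)|X|$ for every finite group $X$, Theorem \ref{comm}(b) applies to $\overline{H_1}$. Let $E_0$ be the subgroup that it provides, and put $E=C_{E_0}(E_0')\cap\overline{H_0}$. Then $E$ is a normal subgroup of bounded index in $\overline{H_1}$, it has class at most $2$, and $Y$ is a completely reducible $E$-module. Since $|\overline P|$ is bounded, $(*)$ shows that this module has boundedly many homogeneous components $Y_i$.

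The group $E_i=E/C_E(Y_i)$ is a $p'$-group of class at most $2$ with cyclic center. So $|E_i:Z(E_i)|=e^2$, where $e$ is the degree of its faithful absolutely irreducible representations. If $Z(E_i)$ generates a field of order $q$ in $\operatorname{End}(Y_i)$, then $|E_i|<e^2q$ and $|Y_i|\geq q^e$.

Let $P_i$ be the stabilizer of $Y_i$ in $\overline P$. Each vector of $C_{Y_i}(P_i)$ is the $Y_i$-component of a vector of $C_Y(P)$, namely the sum of its $P$-orbit. The number $b$ of $E$-orbits that meet $C_Y(P)$ is bounded, and we get $|C_{Y_i}(P_i)|\leq b|E_i|$. On the other hand, the injective hull of the $\FF_pP_i$-module $Y_i$ is free of rank $\dim C_{Y_i}(P_i)$. Hence
$$q^{e/|\overline P|}\leq|Y_i|^{1/|P_i|}\leq|C_{Y_i}(P_i)|\leq be^2q.$$
As $q\geq2$, this bounds $e$.

It follows that the intersection of the preimages of the groups $Z(E_i)$ is an abelian subgroup of bounded index in $E$. Let $A$ be the core in $H$ of its preimage in $H_1$. Then $|H:A|$ is bounded, and $A'$ is a normal subgroup of $H$ that fixes $\lambda$. Since $V$ is faithful and irreducible, $A'=1$.
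\end{proof}

\begin{proof}[Proof of Theorem C]
Here bounded means bounded in terms of $\acd_{p'}(G)$. Put $R=\Sol(G)$. An abelian normal subgroup of $G/O_{p',p}(R)$ is a $p'$-group, so the second statement follows from the first. By taking cores, it suffices to find an abelian subgroup of bounded index in $G/O_{p',p}(R)$.

Let $Q\in\Syl_p(G)$. By Lemmas \ref{rad} and \ref{sub}, $|G:R|$ and $\acd_{p'}(RQ)$ are bounded. Also $R\cap O_{p',p}(RQ)=O_{p',p}(R)$. So we may replace $G$ by the solvable group $RQ$. By Lemma \ref{quo}, we may then factor out $O_{p'}(G)$ and afterwards the Frattini subgroup. Thus $G=F\rtimes H$, where $F=O_{p',p}(G)$ is an elementary abelian $p$-group and $V=\Irr(F)$ is a faithful completely reducible $H$-module. We must find an abelian subgroup of bounded index in $H$.

Let $d$, $r$ and $r_0$ be as in Lemma \ref{bg}, let $P\in\Syl_p(H)$, and put
$$X=\{v\in C_V(P):|v^H|\leq d\}.$$
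Then $0\in X=-X$ and $|X|\geq r_0$. We first show that the elements of $U=\langle X\rangle$ lie in orbits of bounded size, using Ruzsa's covering argument \cite{ruz}. Let $jX$ be the set of sums of $j$ elements of $X$. The elements of $4X$ lie in orbits of $p'$-size at most $d^4$, so $|4X|\leq d^4r\leq d^5|X|$ by Lemma \ref{bg}(a). Choose $Z\subseteq3X$ maximal such that the sets $z+X$, for $z\in Z$, are pairwise disjoint. Then $|Z|\leq d^5$ and $3X\subseteq Z+2X$. By induction, $U=\langle Z\rangle+2X$. Since $|H:C_H(Z)|\leq d^{3|Z|}$, the assertion follows.

Let $W$ be the submodule generated by $U$, and write $W=W_1\oplus\dots\oplus W_t$ with each $W_i$ irreducible. The projection of $U$ to each $W_i$ is nonzero. So $W_i$ is spanned by an orbit of bounded size, and $|H:C_H(W_i)|$ is bounded. Order the summands so that $C_H(W_1),\dots,C_H(W_s)$ are the distinct subgroups of this form. A random element of $U$ has nonzero projection to a given $W_i$ with probability at least $1/2$. So some $u\in U$ has nonzero projection to at least half of $W_1,\dots,W_s$. The core of $H_u$ is a normal subgroup of bounded index that fixes a nonzero vector in each of these modules, and hence centralizes them. Thus $s$ is bounded, and so is $|H:C_H(W)|$.

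Finally, write $V=W\oplus W'$ with $W'$ a submodule. Choosing $P$-fixed representatives, we see that the number of orbits of $p'$-size is supermultiplicative over direct sums. There are at least $r_0$ such orbits in $W$, so there are at most $d$ in $W'$. Every nonzero submodule has at least two. Hence $W'$ is a direct sum of at most $\log d$ irreducible modules $J$, each with at most $d$ orbits of $p'$-size. The group $\Irr(J)\rtimes(H/C_H(J))$ is a quotient of $G$. By Lemmas \ref{quo} and \ref{few}, $H/C_H(J)$ has an abelian subgroup of bounded index. Intersecting the preimages of these subgroups with $C_H(W)$, we obtain an abelian subgroup of bounded index in $H$.
\end{proof}

\end{document}
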